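# A short proof of the Fintzen–Schwein theorem on tame supercuspidal representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fintzen and Schwein extended Yu's construction of supercuspidal representations to residue characteristic 2 and to data that need not satisfy Yu's condition (GE2). We give a short proof of their theorem that treats all residue fields at once, including $\mathbb F_2$. It quotes no result on Weil representations and none of Yu's intertwining theorems.

## 1. Introduction

### 1.1 The theorem

Let $F$ be a nonarchimedean local field with integers $\mathcal O$, maximal ideal $\mathfrak p$ and residue field $\mathbb F_q$ of characteristic $p$. Fix a character $\Lambda$ of $F$ that is trivial on $\mathfrak p$ but not on $\mathcal O$. Let $G$ be a connected reductive $F$-group that is *tame*, that is, split by a tamely ramified extension.

For $x$ in the enlarged building $\mathcal B(G)$, let $[x]$ be its image in the reduced building. Write $G_{x,t}$, $\mathfrak g_{x,t}$, $\mathfrak g^*_{x,t}$ for the Moy–Prasad filtrations of the $F$-points. For a root $\alpha$ put $h_\alpha=d\alpha^\vee(1)$. Representations are smooth and complex.

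Let $H\subset G$ be a tame twisted Levi subgroup with maximal central torus $Z$. Then $\mathfrak g=\mathfrak h\oplus\mathfrak m$, where $\mathfrak m$ is the sum of the nonzero weight spaces of $Z$. Dually, $\mathfrak g^*=\mathfrak h^*\oplus\mathfrak m^*$. We call $(H,x,X)$ a **generic triple of depth $r>0$** if $x\in\mathcal B(H)\subset\mathcal B(G)$, the element $X\in\mathfrak h^*_{x,-r}$ is fixed by $H$, and

**(GE1)** $\operatorname{val}X(h_\alpha)=-r$ for every maximal torus $T\subset H$ and every $\alpha\in\Phi(G,T)\smallsetminus\Phi(H,T)$.

Scaling $X|_{\mathfrak t}$ by an element of valuation $r$ and reducing gives $\bar X\in X^*(T)\otimes\overline{\mathbb F}_q$. Yu's condition **(GE2)** says that the stabilizer of $\bar X$ in the Weyl group of $G$ is the Weyl group of $H$. It is vacuous if $H=G$. We do not assume it.

As in [FS, §4.1], a **datum** consists of the following.

* Tame twisted Levi subgroups $G=G_1\supseteq G_2\supsetneq\dots\supsetneq G_{n+1}$, with $Z(G_{n+1})/Z(G)$ anisotropic.
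* A point $x\in\mathcal B(G_{n+1})$ whose image in the reduced building of $G_{n+1}$ is a vertex. Put $A=G_{n+1}(F)_{[x]}$, $A_0=(G_{n+1})_{x,0}$ and $A_{0+}=(G_{n+1})_{x,0+}$.
* Numbers $r_1>\dots>r_n>0$ and characters $\phi_i$ of $G_{i+1}(F)$. On $(G_{i+1})_{x,r_i}$ we require $\phi_i=\Lambda\circ X_i\circ\log$, where $(G_{i+1},x,X_i)$ is a generic triple of depth $r_i$ in $G_i$ and $\log$ is the Moy–Prasad isomorphism.
* An irreducible representation $\rho$ of $A/A_{0+}$ whose restriction to $A_0/A_{0+}$ is cuspidal.

Let $\mathcal N\subset G(F)$ be the common normalizer of the $G_i$, and put
$$K=(G_1)_{x,r_1/2}\cdots(G_n)_{x,r_n/2}\,A,\qquad K^+=K\,\mathcal N_{[x]}.$$
These groups are open and compact modulo the centre, and $K$ is normal of finite index in $K^+$. We inflate $\rho$ to $K$ through $K/(K\cap G_{x,0+})=A/A_{0+}$.

**Theorem.** *Let $q$ be arbitrary and fix a datum. Let $\kappa$ be the representation of $K$ constructed in §4. Then $\tau=\rho\otimes\kappa$ is irreducible. Let $\widetilde K$ be the stabilizer of its isomorphism class in $K^+$.*

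*(a) Every $g\in G(F)$ that intertwines $\tau$ lies in $\widetilde K$.*

*(b) Let $\sigma$ run over the finitely many irreducible representations of $\widetilde K$ containing $\tau$. Each $\operatorname{c-ind}_{\widetilde K}^{G(F)}\sigma$ is irreducible and supercuspidal, and*
$$\operatorname{c-ind}_K^{G(F)}\tau\simeq\bigoplus_\sigma\big(\operatorname{c-ind}_{\widetilde K}^{G(F)}\sigma\big)^{\oplus m_\sigma},\qquad m_\sigma=\dim\sigma/\dim\tau .$$

*(c) The group $\widetilde K/K$ is a finite $p$-group. If all $X_i$ satisfy (GE2), it is trivial, so $\operatorname{c-ind}_K^{G(F)}\tau$ is irreducible and supercuspidal.*

*(d) If $q>3$, all of this also holds for each of the representations called $\kappa$ in [FS].*

This contains Theorem A of [FS] and its precise form in [FS, §4.6]. Recall that (GE2) is automatic if $p$ is not a torsion prime for the dual group of $G$ ([St], [Yu, Lemma 8.1]).

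### 1.2 Earlier results

For odd $p$ and under (GE2), the result is due to Yu [Yu], with a corrected and shorter proof by Fintzen [Fi1]. Both use Gérardin's work on Weil representations [Gé]. Fintzen and Schwein [FS] removed both hypotheses for $q>3$, and indicated that $q=3$ can be treated by the earlier methods.

Takaya [Ta] has since given a canonical construction for $p=2$, including $q=2$. He splits the relevant symplectic space into polarized and unitary pieces, indexed by Galois orbits of weights, and applies Gérardin's results to each piece. His theorem assumes (GE2).

Liu, Nie and Yu [LNY] construct supercuspidal representations geometrically, for all $q$, from characters of unramified tori. Fintzen and Kaletha [FK] recast Yu's construction for odd $p$ using double covers. To my knowledge, [FS] has the only previous proof for general data without (GE2).

### 1.3 What is new

Both main steps of the proof are simplified.

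1. **The Heisenberg–Weil step (§§3–4).** A parabolic subgroup over a splitting field gives an invariant bilinear cocycle for the Heisenberg group. The sum of all Heisenberg operators is then invariant, and determinants on its eigenspaces linearize the projective action on all of $K$. One trace computation gives the property needed for cuspidality. This replaces the extraspecial groups, real and quaternionic structures, Sylow reduction and intermediate group $K^-$ of [FS]. It also avoids the case analysis of [Ta] and all use of [Gé].

2. **The intertwining step (§5).** We show directly that an element close to $X$ determines $H$, because two central tori must commute. This replaces [Yu, Theorem 9.4] and its extension in [FS]. We need no regular semisimple elements, wildly ramified tori or towers of disconnected groups.

As a by-product we obtain the case $q=2$ without (GE2), which appears to be new. Our $\kappa$ depends on auxiliary choices, which change it by one of finitely many characters. We do not pursue the canonical normalizations of [Ta] and [FK].

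Several ideas are borrowed. The plan of §6 follows [Yu] and [Fi1], and passing to simply connected covers follows [FS]. Step 1 of Proposition 5 is the approximation argument of [Yu, §§8–9], and the Weyl group argument in §6.3 is Steinberg's [St]. The setting of §3 goes back to Ward [Wa] and to Glasby and Howlett [GH], who treat the extension problem by computing the factor set. Our determinant argument generalizes the classical one, for odd $p$, that uses the even and odd parts of the Weil representation.

## 2. Standard facts

Besides the basic theory of reductive groups and buildings, the proof of (a)–(c) uses the following facts. For (F1)–(F3) see [Ad, §1], [Yu, §§1–2] and [KP].

Call $(T,E)$ *adapted to* $x\in\mathcal B(G)$ if $T$ is a maximal $F$-torus, $E/F$ is a finite tame Galois extension splitting $T$, and $x$ lies in the apartment of $T_E$. For each maximal split torus $S$ there is a pair with $T\supset S$ that is adapted to every point of the apartment of $S$.

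**(F1) Filtrations.** Let $(T,E)$ be adapted to $x$. For $t>0$, the group $G(E)_{x,t}$ is the product, in any order, of $T(E)_t$ and the root subgroups $U_\alpha(E)_{x,t}$. For $t\ge0$, its intersection with the unipotent radical of a parabolic subgroup containing $T_E$ is the product of the corresponding $U_\alpha(E)_{x,t}$, in any order. The lattices $\mathfrak g(E)_{x,t}$ and $\mathfrak g^*(E)_{x,t}$ are the sums of their $T$-weight components.

The filtrations over $F$, and those of tame twisted Levi subgroups, are obtained by intersection (for groups, when $t>0$). For a lattice $\mathcal L\subset\mathfrak g$ put $\mathcal L^\bullet=\{Y\in\mathfrak g^*:Y(\mathcal L)\subset\mathfrak p\}$. Then $\mathfrak g_{x,t+}^\bullet=\mathfrak g^*_{x,-t}$ and $\mathfrak g_{x,t}^\bullet=\mathfrak g^*_{x,(-t)+}$.

**(F2) The Moy–Prasad isomorphism.** For $0<t\le t'\le2t$ there are compatible isomorphisms
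$$\log\colon G_{x,t}/G_{x,t'}\to\mathfrak g_{x,t}/\mathfrak g_{x,t'},$$
and likewise for $t+,t'+$. They commute with automorphisms, tame base change, Galois action, inclusions of tame twisted Levi subgroups, and the map $G^{\rm sc}\to G$ from the simply connected cover of the derived group. For any adapted pair, they are the obvious maps on $T$ and on the root groups.

Let $k\in G_{x,t}$ and $k'\in G_{x,t'}$ have logarithms $\xi$ and $\xi'$, where now $t,t'>0$ are arbitrary. Then $[k,k']\in G_{x,t+t'}$, and $\log[k,k']\equiv[\xi,\xi']$ modulo depth $(t+t')+$. If $Y$ lies in $\mathfrak g_{x,u}$ or $\mathfrak g^*_{x,u}$, then ${}^kY\equiv Y+\xi\cdot Y$ modulo depth $(t+u)+$. The dot denotes the adjoint or coadjoint action.

**(F3) Logarithms at two points.** If $s>0$ and $\xi\in\mathfrak g_{x,s+}\cap\mathfrak g_{x',s+}$, then some $k\in G_{x,s+}\cap G_{x',s+}$ has logarithm $\xi$ modulo depth $2s+$ at both points.

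Indeed, take $(T,E)$ adapted to both points. Over $E$, lift the weight components of $\xi$ and multiply the lifts. The solutions over $E$ form a Galois-stable coset of $G(E)_{x,2s+}\cap G(E)_{x',2s+}$. This is the group attached to a positive Galois-invariant concave function, so it has trivial $H^1$ [Yu, Proposition 2.2]. Hence the coset has an $F$-point.

**(F4) Simply connected groups.** If $G$ is semisimple and simply connected, every character of $G(F)$ is trivial on $G_{x,0+}$.

Indeed, the isotropic simple factors have perfect groups of points ([PR], [Ti]). The anisotropic ones give groups $\mathrm{SL}_1(D)$, whose commutator subgroup is $\mathrm{SL}_1(D)\cap(1+\mathfrak p_D)$ [Ri].

**(F5) Compact induction** (see [Fi2, §3.2]). Let $K'\subset G(F)$ be an open subgroup that contains the centre and is compact modulo it. Let $\sigma$ be an irreducible representation of $K'$. An element $g$ *intertwines* $\sigma$ if $\operatorname{Hom}_{K'\cap{}^gK'}({}^g\sigma,\sigma)\neq0$. If every such $g$ lies in $K'$, then $\operatorname{c-ind}_{K'}^{G(F)}\sigma$ is irreducible and supercuspidal.

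## 3. Linearization by determinants

**Lemma 1.** *Let $\zeta$ be an endomorphism of a finite-dimensional complex vector space $W$. Suppose that $\operatorname{tr}\zeta=1$ and that the eigenvalues of $\zeta$ are algebraic integers. Then the centralizer of $\zeta$ in $\mathrm{GL}(W)$ has a character $\delta$ such that*
$$\operatorname{tr}(b^k\zeta)=c^k\ \text{ for all }k\ge0\quad\Longrightarrow\quad\delta(b)=c .$$
*In particular, $\delta(c\cdot\mathrm{id})=c$.*

*Proof.* The additive group $\mathcal E$ generated by the eigenvalues contains $1=\operatorname{tr}\zeta$. The quotient $\mathcal E/\mathbb Z$ is finitely generated. It is torsion-free, because rational algebraic integers are integers. So there is an additive map $\ell\colon\mathcal E\to\mathbb Z$ with $\ell(1)=1$. Let $W_\epsilon$ be the generalized eigenspaces of $\zeta$, and define
$$\delta(b)=\prod_\epsilon\det(b\mid W_\epsilon)^{\ell(\epsilon)}.$$

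Let $m_z$ be the trace of $\zeta$ on the generalized $z$-eigenspace of $b$. Decomposing $W$ under $b$ and $\zeta$ together gives
$$\delta(b)=\prod_z z^{\ell(m_z)},\qquad\operatorname{tr}(b^k\zeta)=\sum_z m_zz^k .$$
If the sum equals $c^k$ for all $k\geq 0$, then $m_c=1$ and all other $m_z$ vanish, by the Vandermonde determinant. Thus $\delta(b)=c$. ∎

Let $V$ be a finite abelian group. Let $\beta\colon V\times V\to\mathbb C^\times$ be a bicharacter such that $\langle v,w\rangle=\beta(v,w)/\beta(w,v)$ is nondegenerate. Orthogonals $\perp$ refer to $\langle\,,\rangle$. The twisted group algebra has a basis $e(v)$, $v\in V$, with
$$e(v)e(w)=\beta(v,w)\,e(v+w),\qquad\text{so}\qquad e(v)e(w)e(v)^{-1}=\langle v,w\rangle e(w).$$
It is semisimple, and the second formula shows that its centre is $\mathbb C$. So it equals $\operatorname{End}(W)$ for a space $W$ of dimension $d=|V|^{1/2}$. The same formula gives $\operatorname{tr}e(v)=0$ for $v\ne0$.

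**Proposition 2.** *There is a representation $\omega$ of $\operatorname{Aut}(V,\beta)$ on $W$ with the following properties.*

*(a) $\omega(a)e(v)\omega(a)^{-1}=e(av)$ for all $a$ and $v$.*

*(b) Let $L$ be a subgroup with $L\subset L^\perp$ and $\beta(L,L^\perp)=1$. Let $u\in\operatorname{Aut}(V,\beta)$ be such that $u-1$ is nilpotent and $(u-1)L^\perp\subset L$. Then $\omega(u)$ is the identity on the space $W^L$ of vectors fixed by $e(L)$.*

*Proof.* (a) The operators
$$\zeta=\frac1d\sum_{v\in V}e(v),\qquad\zeta'=\frac1d\sum_{v\in V}e(v)^{-1}$$
have trace $1$. For $y\in V$,
$$\zeta\,e(y)\,\zeta'=\frac1{|V|}\sum_{v,w}e(v+w)e(y)e(w)^{-1}=\sum_v\Big(\frac1{|V|}\sum_w\frac{\langle w,y\rangle}{\beta(v,w)}\Big)e(v)e(y).$$
Each bracket is the average of a character, so it is $0$ or $1$. Thus the matrix of $b\mapsto\zeta b\zeta'$ in the basis $e(y)$ has algebraic integer entries. Its eigenvalues are the products $\epsilon\epsilon'$ of eigenvalues of $\zeta$ and $\zeta'$, so these products are algebraic integers. Summing over $\epsilon'$ with multiplicity shows that each $\epsilon$ is an algebraic integer. Let $\delta$ be the character given by Lemma 1.

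For $a\in\operatorname{Aut}(V,\beta)$, the automorphism $e(v)\mapsto e(av)$ of $\operatorname{End}(W)$ is conjugation by an operator that is unique up to a scalar. This operator commutes with $\zeta$. Let $\omega(a)$ be its unique multiple in $\ker\delta$. By uniqueness, $\omega$ is a homomorphism.

(b) We first show that $\omega(u)$ is a scalar on $W^L$. Note that also $\beta(L^\perp,L)=1$. The projector onto $W^L$ is $P=|L|^{-1}\sum_{l\in L}e(l)$. It is nonzero, since its trace is $d/|L|$, and it commutes with $\omega(u)$.

We have $Pe(v)P=0$ for $v\notin L^\perp$. So the operators $e(v)P$ with $v\in L^\perp$ span $\operatorname{End}(W^L)$. They depend only on $v$ modulo $L$, so they commute with $\omega(u)$. Hence $\omega(u)P=cP$ for a scalar $c$.

Next we show that $\operatorname{tr}(\omega(u)\zeta)=c$. Define $B\in\operatorname{End}(V)$ by $\beta(v,w)=\langle Bv,w\rangle$. It commutes with $u$ and preserves $L=L^{\perp\perp}$. Therefore $u'=1+(1-B)(u-1)$ is unipotent and maps $L$ onto $L$. For $m\in L$ and $v\in V$,
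$$e(um)\,\omega(u)e(v)\,e(um)^{-1}=\omega(u)\,e(m)e(v)e(-um)=\langle u'm,v\rangle\,\omega(u)\,e(v+m-um),$$
because $\beta(m,v)\beta(v,um)^{-1}=\langle um+B(m-um),v\rangle$.

Put $\Sigma(v)=\sum_{l\in L}\operatorname{tr}\big(\omega(u)e(v+l)\big)$. Taking traces above and summing over the coset $v+L$ gives $\Sigma(v)=\langle u'm,v\rangle\Sigma(v)$ for all $m\in L$. So $\Sigma(v)=0$ unless $v\in L^\perp$. For $v\in L^\perp$,
$$\Sigma(v)=|L|\operatorname{tr}\big(\omega(u)e(v)P\big)=c\sum_{l\in L}\operatorname{tr}e(v+l).$$
This is $cd$ if $v\in L$ and $0$ otherwise. Summing over $V/L$ gives $\operatorname{tr}(\omega(u)\zeta)=c$.

Every power of $u$ satisfies the hypotheses of (b). So $\operatorname{tr}(\omega(u)^k\zeta)=c^k$ for all $k\ge0$, and Lemma 1 gives $c=\delta(\omega(u))=1$. ∎

## 4. The representation $\kappa$

### 4.1 One generic triple

Let $(H,x,X)$ be a generic triple of depth $r=2s$ in $G$. Being $H$-invariant, $X$ kills $[\mathfrak h,\mathfrak h]$ and all root spaces of any maximal torus $T\subset H$. With (GE1) this gives
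$$\Phi(H,T)=\{\alpha\in\Phi(G,T):\operatorname{val}X(h_\alpha)>-r\}.\tag{1}$$
Now fix $(T,E)$ adapted to $x$, with $T\subset H$.

**Lemma 3.** *For every $t$, the map $\xi\mapsto\xi\cdot X$ is a bijection $\mathfrak m_{x,t}\to\mathfrak m^*_{x,t-r}$.*

*Proof.* Over $E$, choose root vectors with $[\xi_\alpha,\xi_{-\alpha}]=h_\alpha$. The depths of $\xi_\alpha$ and $\xi_{-\alpha}$ at $x$ are opposite, so $\xi_\alpha$ and the dual basis vector $\xi_{-\alpha}^*$ have equal depth. Since $\xi_\alpha\cdot X=-X(h_\alpha)\xi^*_{-\alpha}$, the claim over $E$ follows from (GE1). Now take Galois invariants. ∎

Let $J\subset G_{x,s}$ be the preimage of $\mathfrak h_{x,r}\oplus\mathfrak m_{x,s}$ under $\log$ modulo depth $r$. Let $J_+\subset G_{x,s+}$ be the preimage of
$$\mathfrak j=\mathfrak h_{x,r}\oplus\mathfrak m_{x,s+}$$
under $\log$ modulo depth $r+$. These are Yu's groups $(H,G)_{x,r,s}$ and $(H,G)_{x,r,s+}$. We have
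$$G_{x,s}=JH_{x,s},\qquad J\cap H(F)=H_{x,r},\qquad V:=J/J_+=\mathfrak m_{x,s}/\mathfrak m_{x,s+}.$$
Write $\bar\jmath$ for the image of $j\in J$ in $V$. Let $\theta=\Lambda\circ X\circ\log$, a character of $J_+$ that is trivial on $G_{x,r+}$.

Extend $\Lambda$ from $\mathcal O/\mathfrak p$ to a character of the residue field of $E$. The same definitions then give groups $J(E)\supset J_+(E)$ and an extension of $\theta$ to $J_+(E)$. By (F1) and (F2), each of these groups is the product, in any order, of its intersections with $T$ and the root groups. The character $\theta$ is trivial on the root group factors of $J_+(E)$.

For an $F$-rational cocharacter $\lambda$ of $T$, let $N_\lambda$ be the unipotent $F$-group whose roots are those that are positive on $\lambda$.

**Proposition 4.** *There are representations $\eta$ of $J$ and $\omega$ of $H(F)_{[x]}$, on the same space $W$, with the following properties.*

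*(a) The representation $\eta$ is irreducible, and $J_+$ acts by $\theta$. The representation $\omega$ factors through the action on $V$, so it is trivial on $Z(G)(F)H_{x,0+}$. Moreover, $\omega(h)\eta(j)\omega(h)^{-1}=\eta(hjh^{-1})$.*

*(b) For every $\lambda$, the character $\theta$ is trivial on $J_+\cap N_\lambda$, and $H(F)_{[x]}\cap N_\lambda$ acts trivially on $W^{J\cap N_\lambda}$.*

*Proof.* (a) Choose opposite parabolic subgroups of $G_E$ with Levi factor $H_E$, and let $R^\pm$ be their unipotent radicals. They need not be defined over $F$. Each $j\in J(E)$ is uniquely $a^-ha^+$ with $a^\pm\in J(E)\cap R^\pm$ and $h\in H(E)_{x,r}$. Define
$$f(a^-ha^+)=\theta(h).$$
Factoring an element $y\in J_+(E)$ in the same way shows that $f(a^-ya^+)=\theta(y)$. The function $f$ is invariant under conjugation by $H(F)_{[x]}$, because $H$ normalizes $R^\pm$ and fixes $X$.

Let $j=a^-ha^+$ and $j'=b^-h'b^+$ lie in $J$. Modulo $G(E)_{x,r+}$, the elements $h$, $h'$ and all commutators are central in $J(E)$. So
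$$jj'=a^-b^-\,y\,a^+b^+\qquad\text{with}\quad y\equiv hh'[a^+,b^-].$$
By (F2), this gives
$$f(jj')=f(j)f(j')\,\beta(\bar\jmath,\bar\jmath'),\qquad\text{where}\quad\beta(v,w)=\Lambda\big(X([v^+,w^-])\big).\tag{2}$$
Here $v^\pm$ are the components of $v$ in $\operatorname{Lie}R^\pm$.

The bicharacter $\beta$ of $V$ is $H(F)_{[x]}$-invariant, and $\beta(v,w)/\beta(w,v)=\Lambda(X([v,w]))$. This pairing is nondegenerate. Indeed, if $v\in\mathfrak m_{x,s}$ represents an element of its radical, then $v\cdot X\in\mathfrak m^*_{x,(-s)+}$, so $v\in\mathfrak m_{x,s+}$ by Lemma 3.

Take $W$, $e$ and $\omega$ from §3, pull $\omega$ back to $H(F)_{[x]}$, and put
$$\eta(j)=f(j)\,e(\bar\jmath).$$
By (2), $\eta$ is a representation. It is irreducible because its image spans $\operatorname{End}(W)$. The conjugation formula follows from Proposition 2(a) and the invariance of $f$.

(b) Write $j\in J\cap N_\lambda$ as a product of root group elements over $E$, taking first the roots of $R^-$, then those of $H$, then those of $R^+$. This shows that $f(j)=1$. In particular, $\theta$ is trivial on $J_+\cap N_\lambda$.

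The weights of $\lambda$ give a decomposition $V=V_{<0}\oplus V_0\oplus V_{>0}$. Each $j\in J$ factors in $J(E)$ along the open cell $N_{-\lambda}Z_G(\lambda)N_\lambda$, and by uniqueness the three factors are $F$-rational. So the image of $J\cap N_\lambda$ in $V$ is exactly $L=V_{>0}$. Hence $W^{J\cap N_\lambda}=W^L$.

The bicharacter $\beta$ is trivial on two weight spaces unless their weights are opposite. Thus $L^\perp=V_{\ge0}$ and $\beta(L,L^\perp)=1$. For $u\in H(F)_{[x]}\cap N_\lambda$, the operator $u-1$ on $V$ strictly raises weights. So Proposition 2(b) applies. ∎

By (2), the representations of $J$ on which $J_+$ acts by $\theta$ are the modules over $\operatorname{End}(W)$. So $\eta$ is the only irreducible one, the usual Heisenberg representation. Property (a) determines $\omega$ up to a character of the finite image of $H(F)_{[x]}$ in $\operatorname{Aut}(V)$.

### 4.2 Assembling the levels

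Fix a datum. Choose a maximal split torus $S$ of $G_{n+1}$ whose apartment contains $x$. Choose $(T,E)$ adapted to that apartment, with $S\subset T\subset G_{n+1}$. Applying §4.1 to $(G_{i+1},x,X_i)$ in $G_i$ gives $J_i$, $J_{i,+}$, $\theta_i$, $W_i$, $\eta_i$ and $\omega_i$.

Put $K_{n+1}=A$ and $K_i=J_iK_{i+1}$, so that $K_1=K$. Put $r_{n+1}=0$ and $\tau_{n+1}=\rho$. By descending induction we define representations $\tau_i$ of $K_i$, trivial on $(G_i)_{x,r_i+}$:
$$\tau_i(jk)=\phi_i(k)\,\eta_i(j)\omega_i(k)\otimes\tau_{i+1}(k)\qquad(j\in J_i,\ k\in K_{i+1}).$$
By Proposition 4(a), this formula defines a representation of $J_i\rtimes K_{i+1}$. It descends to $K_i$, because on $J_i\cap K_{i+1}\subset(G_{i+1})_{x,r_i}$ we have $\eta_i=\phi_i$, while $\omega_i$ and $\tau_{i+1}$ are trivial there. It is trivial on $(G_i)_{x,r_i+}$ because $\theta_i$ is.

Any $J_i$-stable subspace has the form $W_i\otimes W'$, and it is $K_{i+1}$-stable only if $W'$ is. So each $\tau_i$ is irreducible.

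Put $\tau=\tau_1$. Let $\chi_i$ be the character $\phi_1\cdots\phi_{i-1}$ of $G_i(F)$. Unwinding the definition, $\tau$ acts on $W_1\otimes\dots\otimes W_n\otimes W_\rho$ by
$$\begin{aligned}\tau(j)&=\chi_i(j)\cdot1\otimes\dots\otimes\eta_i(j)\otimes\dots\otimes1&&(j\in J_i),\\ \tau(a)&=\chi_{n+1}(a)\cdot\omega_1(a)\otimes\dots\otimes\omega_n(a)\otimes\rho(a)&&(a\in A).\end{aligned}\tag{3}$$
Define $\kappa$ by the same construction with $\rho$ replaced by the trivial representation. Then $\tau\simeq\rho\otimes\kappa$.

## 5. The character $\theta$ determines $H$

**Proposition 5.** *Let $(H,x,X)$ and $(H',x',X')$ be generic triples in $G$ of the same depth $r=2s$. Suppose that $\theta=\theta'$ on $J_+\cap J'_+$. Then ${}^kH={}^{k'}H'$ for some $k\in G_{x,s}$ and $k'\in G_{x',s}$.*

*Proof.* **Step 1: a common element.** By (F3), $\Lambda\circ(X-X')$ is trivial on the lattice $\mathfrak j\cap\mathfrak j'$. So $X-X'$ lies in $(\mathfrak j\cap\mathfrak j')^\bullet=\mathfrak j^\bullet+\mathfrak j'^\bullet$, and there is an element
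$$Y\in(X+\mathfrak j^\bullet)\cap(X'+\mathfrak j'^\bullet),\qquad\text{where}\quad\mathfrak j^\bullet=\mathfrak h^*_{x,(-r)+}\oplus\mathfrak m^*_{x,s-r}.$$

All $G_{x,s}$-conjugates of $Y$ lie in $X+\mathfrak g^*_{x,(-r)+}$. Suppose that one of them has $\mathfrak m^*$-component in $\mathfrak m^*_{x,t-r}$, with $t\ge s$. By Lemma 3, this component is $-\xi\cdot X$ for some $\xi\in\mathfrak m_{x,t}$. By (F2), conjugating by an element of $G_{x,t}$ with logarithm $\xi$ moves the $\mathfrak m^*$-component into $\mathfrak m^*_{x,(t-r)+}$.

The jumps of the filtration are discrete and $G_{x,s}$ is compact. So some $G_{x,s}$-conjugate of $Y$ lies in $X+\mathfrak h^*_{x,(-r)+}$. The same holds for the second triple. After conjugating the triples by elements of $G_{x,s}$ and $G_{x',s}$ respectively, we may assume that
$$Y\in\big(X+\mathfrak h^*_{x,(-r)+}\big)\cap\big(X'+\mathfrak h'^*_{x',(-r)+}\big).$$
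We show that now $H=H'$.

**Step 2: the central tori commute.** Let $Z$ and $Z'$ be the maximal central tori of $H$ and $H'$. Over an algebraic closure of $F$, let $C$ be the reduced identity component of the stabilizer of $Y$ in $G$. It contains both $Z$ and $Z'$.

The map $\xi\mapsto\xi\cdot Y$ sends $\mathfrak h$ to $\mathfrak h^*$ and $\mathfrak m$ to $\mathfrak m^*$. It is injective on $\mathfrak m$: if $\xi\in\mathfrak m$ has depth exactly $t$, then $\xi\cdot X$ has depth exactly $t-r$ by Lemma 3, and $\xi\cdot(Y-X)$ is deeper. So its kernel lies in $\mathfrak h$.

It follows that $Z$ acts trivially on $\operatorname{Lie}C$. The centralizer of the torus $Z$ in $C$ is smooth with Lie algebra $(\operatorname{Lie}C)^Z$, so it is all of $C$. In particular, $Z$ commutes with $Z'$.

**Step 3: the roots agree.** Choose a finite tame Galois extension $E$ that splits $H$ and $H'$. The centralizer $M=H\cap H'$ of the torus $ZZ'$ is a Levi factor of a parabolic $E$-subgroup $MN$ of $G_E$. This torus fixes $X$, $X'$ and $Y$, so all three vanish on $\mathfrak n=\operatorname{Lie}N$.

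By the Iwasawa decomposition, $x=uy$ and $x'=u'y'$ with $u,u'\in N(E)$ and $y,y'\in\mathcal B(M_E)$. Choose a split maximal torus $T'$ of $M_E$ whose apartment contains $y$ and $y'$. For $\alpha\in\Phi(G,T')$ we have $h_\alpha\in\mathfrak g(E)_{y,0}$, so
$${}^uh_\alpha\in\mathfrak g(E)_{x,0}\cap(h_\alpha+\mathfrak n).$$
Thus $(Y-X)(h_\alpha)=(Y-X)({}^uh_\alpha)$ has valuation greater than $-r$. The same holds for $Y-X'$, and hence for $X-X'$. By (1), $\Phi(H,T')=\Phi(H',T')$. So $H=H'$. ∎

## 6. Proof of the theorem

### 6.1 Part (a)

Let $g$ intertwine $\tau$. We may replace $g$ by any element of $KgK$.

**We may assume that $g\in\mathcal N$.** Suppose that $g$ normalizes $G_1,\dots,G_i$, where $i\le n$. This is true for $i=1$. Let $\iota\colon G_i^{\rm sc}\to G_i$ be the natural map. Conjugation by $g$ lifts to an $F$-automorphism $\gamma$ of $G_i^{\rm sc}$.

The triple $(\iota^{-1}(G_{i+1}),x,X_i\circ d\iota)$ is generic of depth $r_i$ in $G_i^{\rm sc}$, because $d\iota$ respects the filtrations and the $h_\alpha$. Let $J_+$ and $\theta$ be attached to it. By (F2), $\iota(J_+)\subset J_{i,+}$ and $\theta=\theta_i\circ\iota$. By (F4), $\chi_i\circ\iota$ is trivial on $J_+$. So (3) shows that $\tau\circ\iota$ is the scalar $\theta$ on $J_+$. Since $g$ intertwines $\tau$,
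$$\theta=\theta\circ\gamma^{-1}\quad\text{on }J_+\cap\gamma(J_+).$$

Apply Proposition 5 to this triple and its image under $\gamma$. We obtain $k,k'\in(G_i^{\rm sc})_{x,r_i/2}$ with
$${}^k\iota^{-1}(G_{i+1})=\gamma\big({}^{k'}\iota^{-1}(G_{i+1})\big).$$
The group $G_{i+1}$ is generated by the centre of $G_i$ and the image of $\iota^{-1}(G_{i+1})$. So $\iota(k)^{-1}g\,\iota(k')\in KgK$ normalizes $G_1,\dots,G_{i+1}$. The claim follows by induction.

**The element $g$ fixes $[x]$.** Now $y=gx$ lies in $\mathcal B(G_{n+1})$. The group $A_0$ acts transitively on the apartments of $G_{n+1}$ through $x$. So, after multiplying $g$ on the left by an element of $A_0$, we may assume that $y$ lies in the apartment of $S$.

Suppose that $[y]\ne[x]$. Choose $\lambda\in X_*(S)$ on which every root of $G$ has the same sign as on $y-x$. Let $U\subset K$ be generated by $A_0\cap N_\lambda$ and the groups $J_i\cap N_\lambda$. We show that ${}^g\tau$ is trivial on $U$, whereas $\tau^U=0$. This contradicts the assumption that $g$ intertwines $\tau$.

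First note that any character of $G_i(F)$ is trivial on $G_i(F)\cap N_\lambda$. Indeed, conjugation by the value of $\lambda$ at a uniformizer contracts this group to $1$.

For each root $\alpha$ of $N_\lambda$ we have $U_\alpha(E)_{x,t}\subset U_\alpha(E)_{y,t+}$. Since $g$ normalizes every $G_i$, (F1) gives
$$J_i\cap N_\lambda\subset{}^gJ_{i,+},\qquad A_0\cap N_\lambda\subset{}^gA_{0+}.$$
By (3), ${}^g\tau$ acts on the right-hand groups by the characters ${}^g\chi_i\cdot{}^g\theta_i$ and ${}^g\chi_{n+1}$. These characters are trivial on the left-hand groups, by the preceding note and by Proposition 4(b) for the triple $(G_{i+1},y,{}^gX_i)$. So $U\subset{}^gK$, and ${}^g\tau$ is trivial on $U$.

On the other hand, (3) shows that the vectors of $\tau$ fixed by all $J_i\cap N_\lambda$ form the space
$$\bigotimes_iW_i^{J_i\cap N_\lambda}\otimes W_\rho .$$
By Proposition 4(b), $A_0\cap N_\lambda$ acts on this space through $\rho$ alone.

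The cocharacter $\lambda$ is not central in $G$. Since $Z(G_{n+1})/Z(G)$ is anisotropic, it is not central in $G_{n+1}$ either. As $x$ is a vertex for $G_{n+1}$, the image of $A_0\cap N_\lambda$ in $A_0/A_{0+}$ is therefore the unipotent radical of a proper parabolic subgroup. Cuspidality of $\rho$ gives $\tau^U=0$.

Thus $g\in\mathcal N_{[x]}\subset K^+$. It normalizes $K$ and intertwines the irreducible representation $\tau$, so $g\in\widetilde K$. ∎

### 6.2 Part (b)

The group $K$ is normal of finite index in $\widetilde K$, which fixes the class of $\tau$. By Clifford theory,
$$\operatorname{Ind}_K^{\widetilde K}\tau\simeq\bigoplus_\sigma\sigma^{\oplus m_\sigma},\qquad\sigma|_K\simeq\tau^{\oplus m_\sigma}.$$
An element that intertwines $\sigma$ therefore intertwines $\tau$, and lies in $\widetilde K$ by (a). Now apply (F5) and transitivity of induction. ∎

### 6.3 Part (c)

Put $D_i=\widetilde K\cap\mathcal N\cap G_i(F)$. Then $\widetilde K=KD_1$ and $D_{n+1}\subset K$. It suffices to show that each $D_i/D_{i+1}$ is a $p$-group, and is trivial if $X_i$ satisfies (GE2). We may assume that $G_i\ne G_{i+1}$. Let $\Omega_i$ be the absolute Weyl group of $(G_i,T)$, and let $\Omega\subset\Omega_i$ be the stabilizer of $\bar X_i$. By (1), $\Omega_{i+1}$ is normal in $\Omega$.

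An element $g\in D_i$ normalizes $(G_{i+1})_{x,r_i}$ and fixes the character $\chi_i\phi_i$ by which this group acts in $\tau$. It also fixes $\chi_i$, since $g\in G_i(F)$. Hence ${}^gX_i\equiv X_i$ modulo depth $(-r_i)+$.

The $E$-split maximal tori of $G_{i+1}$ are conjugate under $G_{i+1}(E)$. So $g=wh$, where $h\in G_{i+1}(E)$ and $w$ normalizes $T$. Then ${}^wX_i={}^gX_i$, so the class of $w$ lies in $\Omega$. The map $g\mapsto w$ gives an embedding
$$D_i/D_{i+1}\hookrightarrow\Omega/\Omega_{i+1}.$$
Condition (GE2) says that the target is trivial.

In general, let $w\in\Omega$ have order prime to $p$. Averaging over the powers of $w$ shows that $\bar X_i\in X^*(T)^w\otimes\overline{\mathbb F}_q$. The element $w$ is a product of reflections $s_\alpha$ that fix $X^*(T)^w$ pointwise [Bo, V.3.3, Proposition 2]. For these roots, $\alpha^\vee$ kills $X^*(T)^w$, so $\bar X_i(h_\alpha)=0$. By (1), they are roots of $G_{i+1}$. Thus $w\in\Omega_{i+1}$, and $\Omega/\Omega_{i+1}$ is a $p$-group. ∎

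### 6.4 Part (d)

It remains to match normalizations, so we recall the definitions of [FS, §§4.2, 4.5]. They use a normal subgroup $A^-\supset Z(G)(F)A_0$ of $A$ with finite abelian quotient. For odd $p$ it is $A$. For $p=2$, the group $A^-/Z(G)(F)A_0$ has odd order.

Their representation $\kappa^-$ of $K^-=J_1\cdots J_nA^-$ is given by (3), with $\rho$ trivial and $\omega_i$ replaced by a representation $\omega_i^-$ of $A^-/Z(G)(F)A_{0+}$. This $\omega_i^-$ also satisfies the conjugation formula of Proposition 4(a). They then take any irreducible representation $\kappa'$ of $K$ containing $\kappa^-$.

Let $q>3$. For a connected reductive group $\mathsf H$ over $\mathbb F_q$, the group $\mathsf H^{\rm sc}(\mathbb F_q)$ is perfect [Ti], and its image in $\mathsf H(\mathbb F_q)$ has index prime to $p$. Therefore
$$\text{every character of }A_0/A_{0+}\text{ has order prime to }p.\tag{4}$$

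By Schur's lemma, $\omega_i^-=\epsilon_i\,\omega_i$ for a character $\epsilon_i$ of $A^-/Z(G)(F)A_{0+}$. We claim that $\epsilon_i$ extends to $A$. Only $p=2$ needs an argument, and then $\epsilon_i$ has odd order by (4).

For $p=2$, the representation $\omega_i^-$ by definition preserves a real or quaternionic structure on $\eta_i$. Such a structure is a nonzero antilinear map $I$ commuting with $\eta_i(J_i)$, and such a map is unique up to a scalar. So $\omega_i(a)I\omega_i(a)^{-1}=\mu(a)I$ defines a character $\mu$ of $A$. Since $\omega_i^-$ commutes with $I$, we have $\epsilon_i^2=\mu^{-1}$ on $A^-$. Having odd order, $\epsilon_i$ is a power of $\epsilon_i^2$, so it extends.

Thus $\kappa^-$ is the restriction of a twist of $\kappa$. Since $K/K^-$ is abelian, $\kappa'\simeq\epsilon\otimes\kappa$ for a character $\epsilon$ of $A/A_{0+}$. By (4), $\epsilon$ is trivial on the unipotent subgroups of $A_0/A_{0+}$, so $\rho\otimes\epsilon$ is again cuspidal. Hence
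$$\rho\otimes\kappa'\simeq(\rho\otimes\epsilon)\otimes\kappa$$
is the representation $\tau$ of another datum, and (a)–(c) apply to it. ∎
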